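\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\alg}{\mathrm{alg}}

\title[Prime-to-$p$ monodromy of punctured projective lines]{Prime-to-$p$ monodromy of punctured projective lines: a short proof of the comparison theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a strictly Henselian discretely valued field with residue characteristic $p \geq 0$. Hasson and Yelton showed that the Galois action on the prime-to-$p$ geometric fundamental group of a projective line with finitely many $K$-points removed agrees with the monodromy of any family of punctured Riemann spheres whose punctures collide to the same orders. We give a short proof. The two situations are realized as two arcs transverse to the same hyperplane in an affine space over $\zz_{(p)}$, and Abhyankar's lemma shows that such arcs have conjugate monodromy. The argument allows $K$ to have any characteristic, and it determines the action for every rational basepoint. We also recover the description of the action by Dehn twists and the resulting bound on fields of moduli.
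\end{abstract}

\maketitle

\section{Introduction} \label{sec1}

Throughout, $R$ is a strictly Henselian discrete valuation ring, $\pi$ is a uniformizer, and $p \geq 0$ is the residue characteristic. The fraction field $K$ may have any characteristic; we write $\bar K$ for an algebraic closure and $G_K$ for the absolute Galois group. Take $d \geq 2$ and distinct points $\alpha_0, \alpha_1, \dots, \alpha_d \in \proj^1(K)$. The point $P = \alpha_0$ will be the basepoint and the others will be the punctures. Being rational, $P$ splits the exact sequence
\begin{equation} \label{eq fundamental}
1 \to \pi_1^{\et}(\proj^1_{\bar K} \smallsetminus \{\alpha_1, \dots, \alpha_d\}, P) \to \pi_1^{\et}(\proj^1_{K} \smallsetminus \{\alpha_1, \dots, \alpha_d\}, P) \to G_K \to 1.
\end{equation}
A hat denotes profinite completion, and the superscript $(p')$ denotes the maximal prime-to-$p$ quotient of a profinite group (the group itself when $p = 0$). Conjugation through the splitting gives an action
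$$\rho_{\alg}^{(p')} : G_K \to \Aut(\Pi_{\alg}), \qquad \Pi_{\alg} := \pi_1^{\et}(\proj^1_{\bar K} \smallsetminus \{\alpha_1, \dots, \alpha_d\}, P)^{(p')}.$$
The main theorem of Hasson and Yelton \cite[Theorem 1.2]{HY} computes this action by identifying it with a topological one. Our purpose is to give a simpler proof of that theorem.

\subsection{Comparison of the two monodromy actions} \label{sec1.1}

Let $a_1, \dots, a_d$ be distinct elements of the ring $\cc\{x\}$ of convergent power series, and let $a_0$ be either the constant $\infty$ or one further such series. Choose a disk $B_\varepsilon = \{|z| < \varepsilon\}$ on which the series converge, so small that $a_0(z), \dots, a_d(z)$ are distinct for every $z$ in $B_\varepsilon^* = B_\varepsilon \smallsetminus \{0\}$. The surfaces $\mathcal F_z = \proj^1(\cc) \smallsetminus \{a_1(z), \dots, a_d(z)\}$ form a fiber bundle $\mathcal F \to B_\varepsilon^*$ with section $a_0$. For $z_0 \in B_\varepsilon^*$, this section splits the homotopy sequence
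$$1 \to \pi_1(\mathcal F_{z_0}, a_0(z_0)) \to \pi_1(\mathcal F, a_0(z_0)) \to \pi_1(B_\varepsilon^*, z_0) \to 1.$$
A finitely generated profinite group has a profinite automorphism group, so we obtain an action
$$\rho_{\tp}^{(p')} : \widehat\pi_1(B_\varepsilon^*, z_0) \to \Aut(\Pi_{\tp}), \qquad \Pi_{\tp} := \widehat\pi_1(\mathcal F_{z_0}, a_0(z_0))^{(p')}.$$
Its isomorphism class does not depend on $\varepsilon$ or $z_0$.

For $i \neq j$, let $E_{i,j}$ be the intersection multiplicity of the closures of $\alpha_i$ and $\alpha_j$ in $\proj^1_R$; when both points lie in $R$, this is the valuation of $\alpha_i - \alpha_j$. Let $e_{i,j}$ be the order of vanishing of $a_i - a_j$ at $0$, with $e_{0,j} = 0$ if $a_0 = \infty$.

\begin{thm} \label{thm comparison}
With this notation, the following hold.

a) The action $\rho_{\tp}^{(p')}$ factors through $\widehat\pi_1(B_\varepsilon^*, z_0)^{(p')}$, and $\rho_{\alg}^{(p')}$ factors through $G_K^{(p')}$.

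b) Suppose that $e_{i,j} = E_{i,j}$ for $1 \leq i < j \leq d$. Then there are isomorphisms
$$\widehat\pi_1(B_\varepsilon^*, z_0)^{(p')} \stackrel{\sim}{\to} G_K^{(p')} \qquad \text{and} \qquad \Pi_{\tp} \stackrel{\sim}{\to} \Pi_{\alg}$$
which identify the outer actions induced by $\rho_{\tp}^{(p')}$ and $\rho_{\alg}^{(p')}$. If also $e_{0,j} = E_{0,j}$ for $1 \leq j \leq d$, they can be chosen to identify the actions themselves.
\end{thm}

\begin{rmk} \label{rmk basepoint}
The setting of \cite{HY} is the case where $K$ has characteristic $0$ and $a_0 = \infty$. Our last hypothesis then says that $P$ meets no puncture on the special fiber, and every set of punctures admits such a $P$. The last clause of \cite[Theorem 1.2]{HY} is stated for $\alpha_i \in R \cup \{\infty\}$ with no explicit condition on $P$, and is proved after normalizing to $P = \infty$ and $\alpha_1, \dots, \alpha_d \in R$, where our hypothesis holds. It has to be read with such a choice of basepoint, since it fails for arbitrary $P$ (Example \ref{ex basepoint}). Theorem \ref{thm comparison} puts no restriction on the punctures, and it covers every other $P$ by letting $a_0$ move.
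\end{rmk}

\begin{rmk} \label{rmk earlier}
The idea of reaching residue characteristic $0$ through a base of higher dimension is taken from \cite{HY}, which follows Oda \cite{Oda}. Related methods are the specialization technique of Wewers \cite{Wewers} and Flon's use of completed Hurwitz spaces \cite{Flon}. Like \cite{HY}, we rely on Riemann's existence theorem, on Abhyankar's lemma, and on the homotopy sequence of \cite{SGA1} for families whose punctures do not collide. We also use Puiseux's theorem.

The simplification comes from the choice of base. In \cite{HY} it is $R[[x]][1/x]$. One must then replace $R$ by a complete ring that embeds in $\cc$, lift the $\alpha_i$ to polynomials, and show by a computation with Dehn twists that these polynomials have the same monodromy as the given $a_i$. Part (a) is obtained there from a theorem of Kisin \cite{Kisin} and a bound on fields of moduli. Our base depends only on $p$ and the integers $e_{i,j}$, and the given $\alpha_i$ and $a_i$ both map to it. None of these steps is then needed, and (a) and (b) come from the same lemma.

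That lemma (Lemma \ref{lemma arcs}) is a form of the familiar principle that the meridians of an irreducible smooth divisor are conjugate, and we claim no novelty for it; compare \cite{GM} and the results on specialization of inertia in \cite{Beckmann, Conrad}. Coordinates that rescale clusters of points, as in \S\ref{sec2.2} and \S\ref{sec4.2}, are well known from compactifications of configuration spaces \cite{FM}.
\end{rmk}

\subsection{Outline of the paper} \label{sec1.2}

The proof of Theorem \ref{thm comparison} is contained in \S\ref{sec4}, which can be read right away. The sections before it show what the theorem says concretely and are not used in its proof. In \S\ref{sec2} we give a brief proof of the Dehn twist formula of \cite{HY}, and in \S\ref{sec3} we recover the applications found there.

\section{The topological monodromy action} \label{sec2}

In this section $a_0 = \infty$. We let $\delta \in \pi_1(B_\varepsilon^*, z_0)$ be the counterclockwise generator, and we compose loops in the order for which it acts on $\pi_1(\mathcal F_{z_0}, \infty)$ by transport along the loop.

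\subsection{Description of the action by Dehn twists} \label{sec2.1}

Write $a_i = \sum_{n \geq 0} c_{i,n} x^n$. Let $\mathcal I$ be the finite set of pairs $(I, n)$, where $n \geq 1$ and $I \subseteq \{1, \dots, d\}$ is a class with at least two elements for the relation $a_i \equiv a_j \pmod{x^n}$. For such a pair, let $\gamma_{I,n}$ be the circle of radius $|z_0|^{n - 1/2}$ centered at $w_{I,n} = \sum_{m < n} c_{i,m} z_0^m$, where $i$ is any element of $I$.

As $z_0 \to 0$, the distance from $a_i(z_0)$ to $w_{I,n}$ is $O(|z_0|^n)$ if $i \in I$, and is at least a positive constant times $|z_0|^{n-1}$ otherwise. The same two estimates hold for a center $w_{I',n'}$ with $n' \geq n$, according as $I' \subseteq I$ or $I' \cap I = \varnothing$. Hence for small $z_0$ the circles are disjoint, and $\gamma_{I,n}$ encloses exactly the punctures indexed by $I$. Let $D_{I,n}$ be the Dehn twist along $\gamma_{I,n}$ that turns the inside counterclockwise. These twists commute.

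\begin{thm}[{cf.\ \cite[Theorem 2.4]{HY}}] \label{thm topological}
If $|z_0|$ is small enough, then $\delta$ acts on $\pi_1(\mathcal F_{z_0}, \infty)$ as $\prod_{(I,n) \in \mathcal I} D_{I,n}$.
\end{thm}

\subsection{Proof of Theorem \ref{thm topological}} \label{sec2.2}

Let $Y_d$ be the space of $d$-tuples of distinct complex numbers. The bundle $\mathcal F$ and its section are pulled back from $Y_d$, so it is enough to decompose the image of $\delta$ in $\pi_1(Y_d)$.

Let $Z$ be the product of the torus $(S^1)^{\mathcal I}$, with coordinates $\zeta_{I,n}$, and the closed unit disk, with coordinate $\zeta_*$. For $n \geq 1$, put $\zeta_{i,n} = \zeta_{I,n}$ if there is a pair $(I,n) \in \mathcal I$ with $i \in I$, and $\zeta_{i,n} = \zeta_*$ if there is none. Define
$$b_i(\zeta) = \sum_{n \geq 0} c_{i,n}\, z_0^n\, \zeta_{i,1} \cdots \zeta_{i,n} \qquad (\zeta \in Z).$$
If $e = e_{i,j}$, then $\zeta_{i,n} = \zeta_{j,n} \in S^1$ for $n \leq e$. Therefore
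$$|b_i(\zeta) - b_j(\zeta)| = |c_{i,e} - c_{j,e}|\, |z_0|^e + O(|z_0|^{e+1})$$
uniformly on $Z$, and for small $z_0$ the $b_i$ define a map $Z \to Y_d$.

The diagonal circle of $Z$ maps to the image of $\delta$, and in $\pi_1(Z) = \zz^{\mathcal I}$ it is the product of the coordinate circles of the torus. Along the coordinate circle $(I,n)$, the punctures indexed by $I$ make one rigid turn about $w_{I,n}$ while the others stand still. This motion extends to an isotopy of the sphere which rotates the disk bounded by $\gamma_{I,n}$ and tapers to the identity across a thin annulus around it. The isotopy ends at $D_{I,n}$. \qed

\section{Applications and examples} \label{sec3}

\subsection{Generators and relations} \label{sec3.1}

Choose $P$ with $E_{0,j} = 0$ for all $j$, take $a_0 = \infty$, and choose series $a_1, \dots, a_d$ with $e_{i,j} = E_{i,j}$ (see \S\ref{sec4.1}). The set $\mathcal I$ depends only on the $E_{i,j}$.

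Since the circles $\gamma_{I,n}$ are disjoint, we can number the punctures so that each $I$ is an interval, and choose the usual loops $x_1, \dots, x_d$ around them, with $x_1 \cdots x_d = 1$, as follows: the tails of the loops indexed by $I$ run side by side to $\gamma_{I,n}$ and cross it once, and the other loops avoid it. The twist $D_{I,n}$ inserts one circuit of $\gamma_{I,n}$ into each tail that crosses it. Thus, writing $x_I$ for the ordered product of the $x_i$ with $i \in I$, it acts by
$$\theta_I : \quad x_i \mapsto x_I x_i x_I^{-1} \ \ (i \in I), \qquad x_i \mapsto x_i \ \ (i \notin I),$$
as in \cite[Proposition 3.2]{HY}. (Other orientation conventions invert all the $\theta_I$ at once, which amounts to inverting $\delta$.) Put $\theta = \prod_{(I,n) \in \mathcal I} \theta_I$.

\begin{cor} \label{cor presentation}
The group $\pi_1^{\et}(\proj^1_K \smallsetminus \{\alpha_1, \dots, \alpha_d\}, P)^{(p')}$ is the prime-to-$p$ completion of
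$$\langle x_1, \dots, x_d, \delta \mid x_1 \cdots x_d = 1, \ \delta x_i \delta^{-1} = \theta(x_i) \text{ for } 1 \leq i \leq d \rangle.$$
\end{cor}

\begin{proof}
By (\ref{eq fundamental}) and Theorem \ref{thm comparison}(a), the group is $\Pi_{\alg} \rtimes G_K^{(p')}$. By Theorems \ref{thm comparison}(b) and \ref{thm topological}, a topological generator $\delta$ of $G_K^{(p')} \cong \widehat\zz^{(p')}$ acts on $\Pi_{\alg} \cong \Pi_{\tp}$ as $\theta$.
\end{proof}

\begin{ex} \label{ex basepoint}
The condition on the basepoint in Theorem \ref{thm comparison}(b) cannot be dropped. Take the punctures $0, 1, \infty$ with $P = \pi$, and take $(a_1, a_2, a_3) = (0, 1, 2)$. For $a_0 = \infty$ the topological action is trivial. The choice that matches $P$, however, is $a_0 = x$, and then $\delta$ acts as conjugation by a loop around $0$. This loop belongs to a basis of a free prime-to-$p$ group of rank $2$, so it is not central. By the theorem, $\rho_{\alg}^{(p')}$ is nontrivial.
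\end{ex}

\subsection{Fields of moduli of prime-to-$p$ covers} \label{sec3.2}

\begin{cor}[{\cite[Corollary 3.6]{HY}}]
Consider a $G$-Galois cover of $\proj^1_{\bar K} \smallsetminus \{\alpha_1, \dots, \alpha_d\}$, where $G$ is a finite prime-to-$p$ group, and let $M$ be its field of moduli over $K$ as a $G$-cover. Then $[M : K]$ divides the exponent $m$ of $G / Z(G)$.
\end{cor}

\begin{proof}
Let $h : \Pi_{\alg} \to G$ define the cover. Since $\theta_I$ fixes $x_I$ and $h(x_I)^m$ is central, we have $h \circ \theta_I^m = h$. The $\theta_I$ commute, so $h \circ \theta^m = h$. Thus $\delta^m$ fixes the cover.
\end{proof}

\section{Proof of the comparison theorem} \label{sec4}

We first state the two results that we quote from \cite{SGA1}. As usual, a \emph{path} between geometric points is an isomorphism of their fiber functors on finite \'etale covers, and $\zz_{(0)} = \qq$.

\begin{thm}[{\cite[XIII, 4.3 and 4.4]{SGA1}}] \label{thm homotopy}
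Let $S$ be a connected Noetherian $\zz_{(p)}$-scheme, let $\sigma_0, \dots, \sigma_d$ be pairwise disjoint sections of $\proj^1_S$, and let $U$ be the complement of $\sigma_1, \dots, \sigma_d$. For a geometric point $s$ of $S$, put $\Pi_s = \pi_1^{\et}(U_s, \sigma_0(s))^{(p')}$ and let $N_s$ be the kernel of $\pi_1^{\et}(U, \sigma_0(s)) \to \pi_1^{\et}(S, s)$. Then the natural map $\Pi_s \to N_s^{(p')}$ is an isomorphism.
\end{thm}

Conjugation through $\sigma_0$ therefore defines an action $\rho_s$ of $\pi_1^{\et}(S, s)$ on $\Pi_s$. A path from $s$ to $s'$, together with its image under $\sigma_0$, identifies $\rho_s$ with $\rho_{s'}$.

\begin{thm}[{Abhyankar's lemma \cite[XIII, 5.2 and 5.3]{SGA1}}] \label{thm abhyankar}
Let $O$ be a strictly Henselian regular local ring of residue characteristic $q \geq 0$, and let $t$ be a nonzero nonunit such that $O/tO$ is regular of characteristic $0$. Then the connected finite \'etale covers of $\Spec O[1/t]$ are the covers $y^n = t$ with $n$ invertible in $O$. In particular, $\pi_1^{\et}(\Spec O[1/t]) \cong \widehat\zz^{(q')}$.
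\end{thm}

The usual tameness hypothesis is automatic here, because the generic point of the divisor $t = 0$ has characteristic $0$.

\subsection{Reduction to the case of matching integral points} \label{sec4.1}

\begin{lemma} \label{lemma reduction}
It is enough to prove Theorem \ref{thm comparison} when $\alpha_i \in R$, $a_i \in \cc\{x\}$, and $e_{i,j} = E_{i,j}$ for all indices, including $0$.
\end{lemma}

\begin{proof}
The residue field is infinite, so some $c \in R$ has reduction different from those of all the $\alpha_i$. The automorphism $w \mapsto 1/(w - c)$ of $\proj^1_R$ moves every $\alpha_i$ into $R$ and preserves the $E_{i,j}$. After shrinking $\varepsilon$, we may do the same for the $a_i$.

Expand the $\alpha_i$ in powers of $\pi$, with digits in a set of representatives of the residue field. Then $E_{i,j}$ is the first place where the digits of $\alpha_i$ and $\alpha_j$ differ, just as $e_{i,j}$ is the first place where the coefficients of $a_i$ and $a_j$ differ. Only finitely many places matter and both sets of digits are infinite, so truncating and relabeling the digits injectively turns a tuple of either kind into a matching tuple of the other kind. Hence (a) follows from the matching case.

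The outer actions do not depend on the basepoints. For the first assertion of (b) we may thus choose both basepoints away from the reductions of the punctures, so that $e_{0,j} = E_{0,j} = 0$.
\end{proof}

We make these assumptions from now on.

\subsection{A family containing both configurations} \label{sec4.2}

For $1 \leq j \leq d$, choose an index $j' \in \{0, \dots, j-1\}$ for which $n_j := e_{j',j}$ is as large as possible. Define polynomials $\sigma_j \in \zz[t, u_0, \dots, u_d]$ by
\begin{equation} \label{eq family}
\sigma_0 = u_0, \qquad \sigma_j = \sigma_{j'} + t^{n_j} u_j.
\end{equation}
Then $t^{e_{i,j}}$ divides $\sigma_j - \sigma_i = t^{n_j} u_j + (\sigma_{j'} - \sigma_i)$ whenever $i < j$. This follows by induction on $j$, because $n_j \geq e_{i,j}$ and, if $i \neq j'$, also $e_{i,j'} \geq \min(e_{i,j}, n_j) = e_{i,j}$. We may therefore put
$$f = \prod_{i < j} \frac{\sigma_j - \sigma_i}{t^{e_{i,j}}}, \qquad A = \zz_{(p)}[t, u_0, \dots, u_d][1/f], \qquad S = \Spec A[1/t].$$

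The substitution
$$t \mapsto \pi, \qquad u_0 \mapsto \alpha_0, \qquad u_j \mapsto (\alpha_j - \alpha_{j'})/\pi^{n_j}$$
sends $\sigma_j$ to $\alpha_j$, so it sends each factor of $f$ to a unit. It thus defines a homomorphism $\phi : A \to R$. In the same way we get $\psi : A \to \cc\{x\}$ with $\psi(t) = x$ and $\psi(\sigma_j) = a_j$. The ring $A/tA$ is a localization of $\zz_{(p)}[u_0, \dots, u_d]$, and it is nonzero because it maps to $R/\pi R$. So $A$ and $A/tA$ are regular domains of characteristic $0$.

The differences $\sigma_j - \sigma_i$ are units on $S$. Hence Theorem \ref{thm homotopy} applies to the sections $\sigma_j$, and we use its notation $U$, $\Pi_s$, $\rho_s$.

\subsection{Conjugacy of transverse arcs} \label{sec4.3}

By an \emph{arc} we mean a homomorphism $\chi$ from $A$ to a strictly Henselian discrete valuation ring $V$ such that $\chi(t)$ is a uniformizer. Both $\phi$ and $\psi$ are arcs. An algebraic closure of $\Frac V$ gives a geometric point $s_\chi$ of $S$, and we write $\Gamma_\chi$ for the image of $G_{\Frac V}$ in $\pi_1^{\et}(S, s_\chi)$.

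\begin{lemma} \label{lemma arcs}
The group $\Gamma_\phi$ is a quotient of $\widehat\zz^{(p')}$, and some path from $s_\psi$ to $s_\phi$ carries $\Gamma_\psi$ onto $\Gamma_\phi$.
\end{lemma}

\begin{proof}
We compare an arbitrary arc $\chi : A \to V$ with the generic arc $\eta : A \to W$, where $W$ is a strict Henselization of the discrete valuation ring $A_{(t)}$.

Let $O$ be a strict Henselization of $A$ at the preimage of the maximal ideal of $V$. Then $\chi$ extends to $O$, and $(O, t)$ satisfies the hypotheses of Theorem \ref{thm abhyankar}. The arc $\eta$ also extends to $O$. Indeed, $O$ is a filtered colimit of \'etale $A$-algebras and its prime $tO$ lies over $tA$. So $\Frac(O/tO)$ is separable algebraic over $\Frac(A/tA)$ and embeds over it in the residue field of $W$, and Hensel's lemma lifts this embedding to an $A$-algebra map $O \to W$.

By Eisenstein's criterion, $y^n - t$ is irreducible over $\Frac V$ and over $\Frac W$. By Theorem \ref{thm abhyankar}, every connected finite \'etale cover of $T = \Spec O[1/t]$ therefore stays connected over both fields, which means that both absolute Galois groups surject onto the fundamental group of $T$. Any path in $T$ between the two geometric points now maps to a path in $S$ carrying $\Gamma_\chi$ onto $\Gamma_\eta$.

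Composing the path for $\chi = \psi$ with the inverse of the path for $\chi = \phi$ gives the second assertion. For $\chi = \phi$ we have $\pi_1^{\et}(T) \cong \widehat\zz^{(p')}$, which gives the first.
\end{proof}

Evaluating $\psi$ at the points of the punctured disk gives a holomorphic map $g : B_\varepsilon^* \to S(\cc)$. Finite \'etale covers of $S$ pull back to finite coverings of $B_\varepsilon^*$, so $g$ induces a homomorphism $g_* : \widehat\pi_1(B_\varepsilon^*, z_0) \to \pi_1^{\et}(S, g(z_0))$. We may assume that $z_0$ is real and positive.

\begin{lemma} \label{lemma puiseux}
Some path from $s_\psi$ to $g(z_0)$ carries $\Gamma_\psi$ onto the image of $g_*$.
\end{lemma}

\begin{proof}
Puiseux's theorem says that $\bigcup_n \Frac \cc\{x^{1/n}\}$ is an algebraic closure of $\Frac \cc\{x\}$. Its Galois group is topologically generated by $\tau : x^{1/n} \mapsto e^{2\pi\sqrt{-1}/n} x^{1/n}$. Let $H \to S$ be finite \'etale. The coordinates of a point of $H$ over $s_\psi$ are convergent Puiseux series. Evaluating them at small positive numbers gives a lift of $g$ to $H(\cc)$, which we continue along $(0, z_0]$. Distinct points give distinct lifts, so we obtain an injection $H_{s_\psi} \to H_{g(z_0)}$, natural in $H$. Both fibers have $\deg(H/S)$ elements, so these maps form a path. Continuing a Puiseux series once around $0$ applies $\tau$ to it, so the path matches the action of $\tau$ with the monodromy of a generator of $\pi_1(B_\varepsilon^*, z_0)$.
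\end{proof}

\subsection{Proof of Theorem \ref{thm comparison}} \label{sec4.4}

The pullback of $(U, \sigma_0)$ along $\phi$ is $(\proj^1_K \smallsetminus \{\alpha_1, \dots, \alpha_d\}, P)$, and the pullback of $(U(\cc), \sigma_0)$ along $g$ is $(\mathcal F, a_0)$. Thus $\Pi_{\alg} = \Pi_{s_\phi}$, and Riemann's existence theorem gives $\Pi_{\tp} = \Pi_{g(z_0)}$. By functoriality of fundamental groups, $\rho_{\alg}^{(p')}$ is the pullback of $\rho_{s_\phi}$ to $G_K$, and $\rho_{\tp}^{(p')} = \rho_{g(z_0)} \circ g_*$.

Lemmas \ref{lemma arcs} and \ref{lemma puiseux} provide a path from $g(z_0)$ to $s_\phi$ that carries the image of $g_*$ onto $\Gamma_\phi$. Use it to identify $\rho_{g(z_0)}$ with $\rho_{s_\phi}$, and in particular $\Pi_{\tp}$ with $\Pi_{\alg}$. Our two actions are now the pullbacks of a single action of $\Gamma_\phi$ along two surjections
$$\widehat\pi_1(B_\varepsilon^*, z_0) \twoheadrightarrow \Gamma_\phi \twoheadleftarrow G_K.$$
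Since $\Gamma_\phi$ is a prime-to-$p$ group, both surjections factor through the maximal prime-to-$p$ quotients. This proves (a).

Each of these two quotients is isomorphic to $\prod_{\ell \neq p} \zz_\ell$; for $G_K$ this is the usual description of tame inertia. Two surjections from this product onto the same group differ by an automorphism of the product, because two generators of a quotient of $\zz_\ell$ differ by a factor in $\zz_\ell^\times$. So there is an isomorphism $\widehat\pi_1(B_\varepsilon^*, z_0)^{(p')} \stackrel{\sim}{\to} G_K^{(p')}$ compatible with the maps to $\Gamma_\phi$. It identifies $\rho_{\tp}^{(p')}$ with $\rho_{\alg}^{(p')}$, which proves (b). \qed

\end{document}
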